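\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\N}{\mathbb{N}}

\title{Splitting Cycles without Neutrality:\\ Coherent IIA in Fixed and Variable Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday and Pacuit proved that Split Cycle is the most resolute collective choice rule satisfying six axioms, the key one being Coherent IIA. Their proof relies on Neutrality and on changing the sets of voters and candidates. We determine what Coherent IIA implies without these resources. For a fixed even electorate and a fixed set of candidates, an anonymous rule satisfying Majority Defeat and Coherent IIA is acyclic if and only if it is refined by a rule that discards the weakest edge of each majority cycle, as measured on a scale attached to that cycle. If Neutrality is added, Split Cycle is the most resolute such acyclic rule. These statements hold exactly when the number of voters is even or one, or there are at most three candidates. For variable elections, we classify up to refinement all rules satisfying Availability, Homogeneity, Neutral Reversal, and Coherent IIA. Under Majority Defeat, the maximal ones are exactly the weighted versions of Split Cycle.
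\end{abstract}

\tableofcontents

\section{Introduction}

When majority preferences form a cycle, they cannot all count as defeats. Split Cycle \citep{HP2023} resolves the conflict by discarding, in each majority cycle, the wins with the smallest margin. \citet[Thm.~5.1]{HP2021} justified this choice axiomatically. If a rule satisfies Anonymity and Neutrality, Availability, Homogeneity, Monotonicity, Neutral Reversal, and a weakening of Arrow's Independence of Irrelevant Alternatives called Coherent IIA, then each of its defeats is a Split Cycle defeat. Many voting bodies, however, fall outside the scope of this theorem.

\begin{example}\label{Committee}
A committee with twelve seats must choose among $a$, $b$, and $c$, where $b$ is the status quo. The ballots are as follows:
\[
\begin{array}{ccc}
5&3&4\\\hline a&b&c\\ b&c&a\\ c&a&b
\end{array}
\]
Here $a$ beats $b$ by 6, $b$ beats $c$ by 4, and $c$ beats $a$ by 2. Split Cycle discards the last win and chooses $a$. But the committee might protect the status quo by dividing any margin against it by four before comparing the wins in a cycle. It would then discard the first win and choose $b$.
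\end{example}

The committee's rule satisfies Coherent IIA but is deliberately not neutral. Moreover, the committee may see no reason to accept axioms about electorates other than its own. What does Coherent IIA require of it? We show that it still requires the splitting of cycles at their weakest edges. The role of Neutrality is only to fix how weakness is measured. Our results are as follows.

\begin{enumerate}
\item \emph{Fixed elections.} Fix the voters and the candidates, as in \citet{Arrow1963}, with an even number of voters. Every acyclic rule satisfying Anonymity, Majority Defeat, and Coherent IIA is refined by a \emph{splitting rule}, which discards the weakest edge of each majority cycle according to a scale for that cycle (Theorem~\ref{Main}). Among the neutral rules in this class, Split Cycle is the most resolute (Theorem~\ref{Neutral}). The theorem of Holliday and Pacuit follows.
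\item \emph{Variable elections.} We describe, up to refinement, all rules satisfying Availability, Homogeneity, Neutral Reversal, and Coherent IIA, with no symmetry or monotonicity assumption (Theorem~\ref{Tree}). Under Majority Defeat, the maximal rules are exactly those that rescale the margins in each cycle, as in Example~\ref{Committee} (Theorem~\ref{Weighted}).
\item \emph{The exact range.} The results for fixed elections hold if and only if the number of voters is even or one, or there are at most three candidates (Theorem~\ref{Range}). If the voters are fixed but the candidates vary, the most resolute neutral rule for three voters is Covering, and for any larger odd number there is none (Theorem~\ref{Trichotomy}).
\end{enumerate}

The closest earlier work besides \citealt{HP2021} is that of \citet{DHP}. They add two axioms to obtain Split Cycle as the unique rule satisfying the resulting list, and they also treat ballots with ties. Their list retains Neutrality and the variable-voter axioms. \citet{BD} characterize Split Cycle using conditions on varying feasible sets. They also observe that several rules, including the non-neutral rule of \citet{HS}, delete edges from each cycle in a way that depends only on that cycle. Our theorems show that Coherent IIA forces such a form, up to refinement, and they identify which deletions are possible. \citet{HK} study Split Cycle with fixed voters and candidates, showing that it is representable in their Advantage-Standard model.

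Sections~\ref{Prelim}--\ref{Axioms} introduce the framework, the rules, and the axioms. Section~\ref{Char} proves the characterizations, and Section~\ref{Odd} treats odd electorates. One construction is deferred to Appendix~\ref{App}.

\section{Profiles and collective choice rules}\label{Prelim}

Let $\mathcal V$ and $\mathcal X$ be infinite sets of voters and candidates, and let $\N=\{1,2,\dots\}$. A \emph{profile} $\bP$ assigns to each voter in a nonempty finite $V(\bP)\subset\mathcal V$ a strict linear order on a nonempty finite $X(\bP)\subset \mathcal X$. Its restriction to a set $Y$ of candidates is $\bP_{\mid Y}$.

An \emph{edge} is an ordered pair $e=(x,y)$ of distinct candidates. Its \emph{margin} $m_\bP(e)=m_\bP(x,y)$ is the number of voters ranking $x$ above $y$ minus the number ranking $y$ above $x$. The latter voters \emph{oppose} $e$. We write $x\to y$ when the margin is positive. Every margin has the parity of $|V(\bP)|$. A \emph{reversal pair} is a pair of voters with opposite ballots; adding one changes no margin.

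A \emph{cycle} is a set $C=\{(c_0,c_1),\dots,(c_{L-1},c_0)\}$ of edges on $L\ge3$ distinct candidates. It is a \emph{majority cycle} of $\bP$ if its candidates belong to $X(\bP)$ and all its edges have positive margin.

\begin{definition}
A \emph{rule} $f$ assigns to each profile $\bP$ in its domain an asymmetric relation $f(\bP)$ on $X(\bP)$, whose elements are the \emph{defeats}. We consider three kinds of collective choice rule:
\begin{itemize}
\item a \emph{$(V,X)$-CCR} is defined on all profiles with voters $V$ and candidates $X$;
\item a \emph{$V$-CCR} is defined on all profiles with voters $V$;
\item a \emph{variable-election CCR} (VCCR) is defined on all profiles.
\end{itemize}
A rule is \emph{acyclic} if $f(\bP)$ never contains a cycle.
\end{definition}

We say that $g$ \emph{refines} $f$ if $f(\bP)\subseteq g(\bP)$ throughout the domain of $f$. A member of a class of rules is \emph{most resolute} if it refines every member, and \emph{maximal} if no other member refines it.

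We use the following form of McGarvey's theorem.

\begin{theorem}[\citealt{McGarvey}; \citealt{Debord}]\label{McG}
Every antisymmetric assignment of even integers to the edges on a finite set of candidates is the margin function of a profile with an even number of voters.
\end{theorem}

\section{Splitting rules}

According to \emph{Split Cycle}, $x$ defeats $y$ if $x\to y$ and there is no majority cycle in which $(x,y)$ is an edge of minimal margin. We generalize this by allowing other ways of comparing the edges of a cycle.

\begin{definition}
A \emph{scale} for a cycle $C$ is a strict linear order $\prec$ on $C\times\N$ such that $(e,m)\prec(e,m')$ whenever $m<m'$. If $C$ is a majority cycle of $\bP$, its \emph{weakest edge} is the $e\in C$ for which $(e,m_\bP(e))$ is least.

Given a scale for every cycle, the associated \emph{splitting rule} says that $x$ defeats $y$ if $x\to y$ and $(x,y)$ is not the weakest edge of any majority cycle.
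\end{definition}

\begin{definition}
A \emph{weighting} of a nonempty finite set $S$ consists of a nonzero vector $\alpha\in\mathbb R_{\ge0}^S$ and a linear order on $S$. At $w\in\N^S$, it \emph{selects} the first element, in that order, among those $e$ that maximize $\alpha_e/w_e$.

Given a weighting of every cycle, the associated \emph{weighted Split Cycle rule} says that $x$ defeats $y$ if $x\to y$ and $(x,y)$ is not selected, at the vector of margins, in any majority cycle.
\end{definition}

A weighted Split Cycle rule is a splitting rule: order the pairs $(e,m)$ by decreasing $\alpha_e/m$, then by the order on edges, and then by increasing $m$.

\begin{example}
In Example~\ref{Committee}, the edges $(a,b)$, $(b,c)$, and $(c,a)$ have weights $4$, $1$, and $1$. If one edge of a cycle carries all the weight, that edge is discarded whatever the margins. Split Cycle itself is the intersection of the rules with equal weights, taken over all tiebreaking orders.
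\end{example}

\section{Axioms}\label{Axioms}

The following axioms are from \citealt{HP2021}. Each quantifies over the profiles in the domain of the rule. Write $\bQ\sqsubseteq\bP$ if $X(\bQ)\subseteq X(\bP)$ and $m_\bQ(e)\le m_\bP(e)$ for every edge $e$ with $m_\bQ(e)>0$. Thus $\bQ$ arises from $\bP$ by removing candidates and by weakening or erasing majorities.

\begin{itemize}
\item \emph{Anonymity}: permuting the ballots among the voters leaves $f(\bP)$ unchanged.
\item \emph{Neutrality}: permuting $X(\bP)$ on all ballots permutes $f(\bP)$ in the same way.
\item \emph{Availability}: every profile has an undefeated candidate.
\item \emph{Majority Defeat}: if $x$ defeats $y$, then $x\to y$.
\item \emph{Monotonicity}: if $x$ defeats $y$, this remains so when a voter moves $x$ up one place.
\item \emph{Coherent IIA}: if $x$ defeats $y$ in $\bP$, $\bQ\sqsubseteq\bP$, and $\bQ_{\mid\{x,y\}}=\bP_{\mid\{x,y\}}$, then $x$ defeats $y$ in $\bQ$.
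\end{itemize}
Two further axioms concern VCCRs only.
\begin{itemize}
\item \emph{Homogeneity}: $f(\bP)\subseteq f(t\bP)$ for all $t\in\N$, where $t\bP$ has $t$ copies of each voter of $\bP$.
\item \emph{Neutral Reversal}: adding a reversal pair leaves $f(\bP)$ unchanged.
\end{itemize}

Holliday and Pacuit assume Homogeneity only for $t=2$ and Monotonicity only for two-candidate profiles. They show that Anonymity, Neutrality, this form of Monotonicity, and Coherent IIA imply Majority Defeat \citep[\S~4.3]{HP2021}; their argument does not change the set of voters. They also show that Split Cycle is acyclic and satisfies all the axioms above.

\begin{lemma}\label{Acyclic}
A $V$-CCR or VCCR satisfying Availability and Coherent IIA is acyclic.
\end{lemma}
\begin{proof}
Given a cycle of defeats, restrict the profile to the candidates of the cycle. By Coherent IIA the defeats persist, so every remaining candidate is defeated.
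\end{proof}

\begin{proposition}\label{Sound}
Every splitting rule is acyclic and satisfies Anonymity, Majority Defeat, Monotonicity, Neutral Reversal, and Coherent IIA. Weighted Split Cycle rules also satisfy Homogeneity.
\end{proposition}
\begin{proof}
Majority Defeat holds by definition. A cycle of defeats would be a majority cycle containing its own weakest edge, so the rule is acyclic. Anonymity and Neutral Reversal hold because only margins are used, and a weighting selects the same edge at $w$ and at $tw$.

Suppose that $e=(x,y)$ is a defeat in $\bP$ and that $\bQ$ is obtained from $\bP$ as in Monotonicity or Coherent IIA. Then $m_\bQ(e)\ge m_\bP(e)>0$. Let $C$ be a majority cycle of $\bQ$ containing $e$. No other edge $j$ of $C$ starts at $x$, so in either case $m_\bP(j)\ge m_\bQ(j)>0$. If $e$ were the weakest edge of $C$ in $\bQ$, it would therefore be the weakest in $\bP$. Hence $e$ is a defeat in $\bQ$.
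\end{proof}

\section{Characterization}\label{Char}

\subsection{Fixed elections}

Throughout this subsection, fix $V$ and $X$, let $n=|V|$, and let ``profile'' mean a profile with these voters and candidates unless stated otherwise.

\begin{definition}
The pair $(V,X)$ is \emph{regular} if $n$ is even, or $n=1$, or $|X|\le3$.
\end{definition}

Holliday and Pacuit reduce a profile to a bare cycle, in which all other pairs are tied. To make room for this, they first enlarge the electorate. With a fixed electorate the reduction may be impossible: if $x\to y$ and $y\to z$ both have margins above $n/2$, then transitivity of the ballots forces $x\to z$. We show that one can erase everything except what transitivity forces along the cycle, without adding a single voter. Write $a_+=\max(a,0)$.

\begin{lemma}\label{Circle}
Let $k\ge1$ and $N\ge2k$. There are $2k$ linear orders on $\mathbb Z/N\mathbb Z$ whose margins satisfy
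\begin{equation}\label{circle}
m(i,i+d)=2(k-d)_+-2\bigl(k-(N-d)\bigr)_+\qquad\text{for all $i$ and all $1\le d\le N-1$.}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{App}. At most one of the two terms in \eqref{circle} is nonzero.

\begin{example}
For $k=3$ and $N=7$, the construction gives the ballots
\[5601234,\quad 6012345,\quad 0123456,\quad 4152630,\quad 2345601,\quad 3456012.\]
Each $i$ beats $i+1$ by 4, beats $i+2$ by 2, and ties with $i+3$.
\end{example}

\begin{lemma}\label{Least}
Let $(V,X)$ be regular, let $C$ be a cycle on candidates from $X$, and let $w\in\N^C$ have all coordinates congruent to $n$ modulo 2. Let $\mathcal P$ be the set of profiles $\bP$ with $m_\bP(e)\ge w_e$ for all $e\in C$. If $\mathcal P$ is nonempty, there is a profile $\bQ$ such that $m_\bQ(e)=w_e$ for all $e\in C$ and $\bQ\sqsubseteq\bP$ for all $\bP\in\mathcal P$.
\end{lemma}

\begin{proof}
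Write $w_i$ for the coordinate of $(c_i,c_{i+1})$, with indices modulo $L$. Let $r_i=(n-w_i)/2$, a nonnegative integer, and let $N=\sum_i r_i$. For $i\ne j$, let $d(i,j)=r_i+r_{i+1}+\dots+r_{j-1}$, so that $d(i,j)+d(j,i)=N$.

In any $\bP\in\mathcal P$, at most $r_i$ voters oppose $(c_i,c_{i+1})$. Every voter opposes some edge of $C$. A voter who ranks $c_j$ above $c_i$ opposes some edge on the part of $C$ leading from $c_i$ to $c_j$. Hence\footnote{The first inequality is the familiar count behind the acyclicity of supermajority rules; see \citealt{FG}.}
\begin{equation}\label{forced}
N\ge n\qquad\text{and}\qquad m_\bP(c_i,c_j)\ge n-2d(i,j).
\end{equation}

Suppose that $n=2k$, and take the orders of Lemma~\ref{Circle} for $k$ and $N$. Place $c_i$ at the point $r_0+\dots+r_{i-1}$ of $\mathbb Z/N\mathbb Z$. In each order, replace every point by the candidates placed there, if any. Candidates sharing a point form a consecutive part of $C$ joined by edges with $r_i=0$; list them in their order along that part. We obtain
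\[m(c_i,c_j)=2(k-d(i,j))_+-2(k-d(j,i))_+ \qquad (i\ne j),\]
including when $d(i,j)\in\{0,N\}$. Next, let $k$ voters put the candidates outside $C$ on top in some fixed order, and let the other $k$ put them at the bottom in the opposite order. All margins involving these candidates are zero. Call the resulting profile $\bQ$.

Since $r_i<k$ and $N\ge2k$, we have $m_\bQ(c_i,c_{i+1})=2(k-r_i)=w_i$. Every positive margin of $\bQ$ is of the form $m_\bQ(c_i,c_j)=n-2d(i,j)$. So \eqref{forced} gives $\bQ\sqsubseteq\bP$ for all $\bP\in\mathcal P$.

Suppose now that $n$ is odd. If $n=1$, then $N=0$, contrary to \eqref{forced}. So $|X|=L=3$, and $N\ge n$ says that $w_0+w_1+w_2\le n$. For each $i$, give $(w_i+w_{i+1})/2$ voters the ballot $c_ic_{i+1}c_{i+2}$. This uses $w_0+w_1+w_2$ voters and yields the margins $w$. An even number of voters remain, and we arrange them in reversal pairs. The only positive margins are those on $C$, so this profile is as required.
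\end{proof}

\begin{definition}
Let $f$ be a $(V,X)$-CCR, $C$ a cycle on candidates from $X$, and $w\in\N^C$. An edge $e\in C$ is \emph{blocked at $w$} if $e\notin f(\bP)$ for every profile $\bP$ such that $m_\bP(e)=w_e$ and $m_\bP(j)\ge w_j$ for all $j\in C$.
\end{definition}

\begin{lemma}\label{Blocked}
Let $(V,X)$ be regular, and let $f$ be an acyclic $(V,X)$-CCR satisfying Anonymity and Coherent IIA. For every $C$ and $w$, some edge of $C$ is blocked at $w$.
\end{lemma}

\begin{proof}
If some $w_e$ differs from $n$ in parity, or the set $\mathcal P$ of Lemma~\ref{Least} is empty, an edge is blocked vacuously. Otherwise take $\bQ$ from that lemma. By acyclicity, some $e=(x,y)\in C$ is not in $f(\bQ)$.

Suppose that $e\in f(\bP)$ for some $\bP\in\mathcal P$ with $m_\bP(e)=w_e$. The same number of voters oppose $e$ in $\bP$ and in $\bQ$. So we can permute the ballots of $\bQ$ to obtain $\bQ'$ with $\bQ'_{\mid\{x,y\}}=\bP_{\mid\{x,y\}}$. As $\bQ'\sqsubseteq\bP$, Coherent IIA gives $e\in f(\bQ')$. Anonymity then gives $e\in f(\bQ)$, a contradiction. Hence $e$ is blocked at $w$.
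\end{proof}

We can now prove the main result. The scale is built by following a monotone path, a device reminiscent of fixed-path rationing \citep{Moulin}.

\begin{theorem}\label{Main}
Let $(V,X)$ be regular, and let $f$ be a $(V,X)$-CCR satisfying Anonymity, Majority Defeat, and Coherent IIA. Then $f$ is acyclic if and only if it is refined by a splitting rule. In particular, every maximal acyclic $(V,X)$-CCR satisfying these axioms is the restriction of a splitting rule.
\end{theorem}

\begin{proof}
Splitting rules are acyclic, which gives one direction. For the other, let $f$ be acyclic and fix a cycle $C$ on candidates from $X$. Start with $w=(1,\dots,1)$ and an empty list, and repeat the following step:
\begin{quote}
Choose an edge $e$ blocked at $w$, append $(e,w_e)$ to the list, and increase $w_e$ by one.
\end{quote}
The choice is possible by Lemma~\ref{Blocked}. Stop as soon as a pair with second coordinate $n$ has been appended. Order $C\times\N$ by putting the listed pairs first, in the order of listing, followed by all other pairs in increasing order of second coordinate, with ties broken arbitrarily. For each edge, the listed values form an initial segment of $\N$ and occur in increasing order. So this order is a scale.

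Let $C$ be a majority cycle of $\bP$. For some edge all the values $1,\dots,n$ are listed, so the list contains a pair of the form $(e,m_\bP(e))$. Take the first such pair. Then $e$ is the weakest edge of $C$ in $\bP$. Let $w$ be the vector at which this pair was appended, so $w_e=m_\bP(e)$. For every $j\in C$, the pairs $(j,1),\dots,(j,w_j-1)$ were listed earlier, and hence $m_\bP(j)\ge w_j$. Since $e$ is blocked at $w$, it follows that $e\notin f(\bP)$.

Carry this out for every such cycle. No defeat of $f$ is then the weakest edge of a majority cycle, and by Majority Defeat every defeat has positive margin. Thus the resulting splitting rule refines $f$. The last assertion follows from Proposition~\ref{Sound}.
\end{proof}

\begin{theorem}\label{Neutral}
If $(V,X)$ is regular, then Split Cycle is the most resolute acyclic $(V,X)$-CCR satisfying Anonymity, Neutrality, Majority Defeat, and Coherent IIA.
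\end{theorem}

\begin{proof}
Split Cycle belongs to this class. Let $f$ be any member, and let $e\in f(\bP)$. Then $m=m_\bP(e)>0$. Suppose that $e$ has minimal margin in a majority cycle $C$. By Lemma~\ref{Blocked}, some edge of $C$ is blocked at the constant vector $(m,\dots,m)$. Applying Neutrality to the rotations of $C$ shows that every edge of $C$ is blocked there. This contradicts $e\in f(\bP)$.
\end{proof}

\begin{remark}
Theorem~\ref{Neutral} implies the theorem of \citet{HP2021}. A VCCR $f$ satisfying their axioms satisfies Majority Defeat, and it is acyclic by Lemma~\ref{Acyclic}. If $e\in f(\bP)$, then $e\in f(2\bP)$. Since $2\bP$ has an even number of voters, $e$ is a Split Cycle defeat in $2\bP$, and hence in $\bP$. This derivation makes no use of Neutral Reversal.
\end{remark}

\begin{remark}\label{Chair}
Anonymity cannot be omitted from Theorem~\ref{Main} if any profile has a majority cycle. Fix a chair, and let $x$ defeat $y$ when $x\to y$ and the chair ranks $x$ above $y$. This rule is acyclic and satisfies Majority Defeat and Coherent IIA. But given any splitting rule and any majority cycle, we can permute the ballots so that the chair supports the weakest edge.
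\end{remark}

\subsection{Variable elections}

We now allow the election to vary and drop Anonymity, Neutrality, and Majority Defeat altogether. An edge with zero or negative margin may then be a defeat, so a rule must first look at the signs of the margins.

\begin{definition}
A \emph{table} for a pair $\{x,y\}$ specifies, for each of the cases $x\to y$, $y\to x$, and $m(x,y)=0$, one of the edges $(x,y)$ and $(y,x)$ to be discarded.

A \emph{tree} for a cycle $C$ is a finite binary tree whose root is not a leaf. Each internal node is labeled by an edge of $C$ and has a positive and a negative child, and no label is repeated on a branch. Each leaf carries a weighting of the set $S$ of labels on its branch. Given a profile containing the candidates of $C$, the tree discards one edge, found by starting at the root:
\begin{itemize}
\item at a node labeled $e$, discard $e$ and stop if its margin is zero, and otherwise move to the child given by the sign of its margin;
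\item at a leaf, discard the edge that the weighting selects at $(|m_\bP(j)|)_{j\in S}$.
\end{itemize}
Given a table for every pair and a tree for every cycle, the associated \emph{tree rule} takes as defeats in $\bP$ all edges on $X(\bP)$ that are discarded neither by their table nor by the tree of any cycle on candidates from $X(\bP)$.
\end{definition}

We need two lemmas. The first begins with the observation that a cancellation axiom makes the names of voters irrelevant (cf.\ \citealt{Young}).

\begin{lemma}\label{Transfer}
Let $f$ be a VCCR satisfying Homogeneity, Neutral Reversal, and Coherent IIA. Suppose that $e\in f(\bP)$, that $t\in\N$ is even, and that $\bQ$ has an even number of voters. If $\bQ\sqsubseteq t\bP$ and $m_\bQ(e)=t\,m_\bP(e)$, then $e\in f(\bQ)$.
\end{lemma}

\begin{proof}
To pass the ballot of a voter $i$ to an unused voter $l$, add $l$ with that ballot and another unused voter with the opposite ballot. Then remove the latter together with $i$. By Neutral Reversal the defeats do not change. Since $\mathcal V$ is infinite, $f$ is therefore invariant under every renaming of voters.

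By Homogeneity, $e\in f(t\bP)$. Add reversal pairs to $t\bP$ or to $\bQ$ until they have equally many voters. As $e$ has the same margin in both, we can rename the voters so that the two profiles agree on the endpoints of $e$. Coherent IIA and Neutral Reversal now give $e\in f(\bQ)$.
\end{proof}

\begin{lemma}\label{Alternative}
Let $S$ be a nonempty finite set, and let $W_e\subseteq\N^S$ for each $e\in S$. At least one of the following holds:
\begin{enumerate}
\item[(i)] there are vectors $w^e\in W_e$, one for each $e\in S$, and a positive rational vector $\alpha$ such that $\alpha_j/w^e_j\le\alpha_e/w^e_e$ for all $e,j\in S$;
\item[(ii)] there is a weighting of $S$ that, for every $e\in S$, selects $e$ at no vector in $W_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails. Let $\Delta$ be the standard simplex in $\mathbb R^S$. For $e\in S$ and $w\in W_e$, put
\[K(e,w)=\{\alpha\in\Delta : \alpha_j/w_j\le\alpha_e/w_e\text{ for all }j\in S\}.\]
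This is a polytope defined by rational inequalities, and $\alpha_e>0$ at each of its points.

We claim that finitely many of these sets cannot cover $\Delta$. Recall the lemma of \citet{KKM}: if $F_e\subseteq\Delta$ ($e\in S$) are closed and every $\alpha\in\Delta$ lies in some $F_e$ with $\alpha_e>0$, then the $F_e$ have a common point. Given a finite cover, let $F_e$ be the union of its members of the form $K(e,w)$. The lemma yields $w^e\in W_e$ with $\bigcap_e K(e,w^e)\neq\varnothing$. This intersection is a rational polytope, so it contains a rational point. All coordinates of that point are positive. Thus (i) holds, a contradiction.

There are at most countably many sets $K(e,w)$. So there is a sequence $(\alpha^t)$ in $\Delta$ such that each $K(e,w)$ contains only finitely many of its terms. Pass to a subsequence converging to some $\alpha\in\Delta$. Pass to a further subsequence along which one linear order on the support of $\alpha$ lists the ratios $\alpha^t_j/\alpha_j$ in weakly decreasing order for every $t$. Extend this order to $S$. Together with $\alpha$, it forms a weighting.

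Suppose this weighting selects $e$ at $w$, and let $j\in S$. If $\alpha_j/w_j<\alpha_e/w_e$, then $\alpha^t_j/w_j<\alpha^t_e/w_e$ for all large $t$. If $\alpha_j/w_j=\alpha_e/w_e$, then both $j$ and $e$ are in the support of $\alpha$, and $j$ does not precede $e$. Hence for all $t$,
\[\frac{\alpha^t_j}{w_j}=\frac{\alpha^t_j}{\alpha_j}\cdot\frac{\alpha_j}{w_j}\le\frac{\alpha^t_e}{\alpha_e}\cdot\frac{\alpha_e}{w_e}=\frac{\alpha^t_e}{w_e}.\]
If $w$ were in $W_e$, then $K(e,w)$ would contain $\alpha^t$ for all large $t$. So $w\notin W_e$, which proves (ii).
\end{proof}

\begin{theorem}\label{Tree}
Every tree rule satisfies Availability, Homogeneity, Neutral Reversal, and Coherent IIA. Conversely, every VCCR satisfying these four axioms is refined by a tree rule.
\end{theorem}

\begin{proof}
A tree rule is asymmetric because of the tables and acyclic because of the trees. It depends only on the margins, up to a common positive factor. So it satisfies the first three axioms.

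For Coherent IIA, suppose that $\bQ\sqsubseteq\bP$, that $m_\bQ(e)=m_\bP(e)$, and that $e$ is discarded in $\bQ$. If its table discards it, the table does so in $\bP$ too. Suppose a tree discards it. Each nonzero margin of $\bQ$ has the same sign in $\bP$, and at least the same absolute value. So the run on $\bP$ reaches the node at which the run on $\bQ$ stopped. If that node is internal, then $e$ has margin zero in both profiles and is discarded again. If it is a leaf, the quotient for $e$ is unchanged and the other quotients have not increased, so $e$ is selected again.

For the converse, let $f$ satisfy the axioms. We construct tables and trees that never discard a defeat of $f$.

\emph{Tables.} Suppose that $(x,y)\in f(\bP)$ and $(y,x)\in f(\bP')$, where $m_\bP(x,y)$ and $m_{\bP'}(x,y)$ have the same sign or are both zero. Choose even $t,t'\in\N$ with $t\,m_\bP(x,y)=t'm_{\bP'}(x,y)$. By Lemma~\ref{Transfer}, both edges are defeats in $t\bP_{\mid\{x,y\}}$, contrary to asymmetry. Hence in each of the three cases one of the two edges is never a defeat of $f$. Let the table discard that edge.

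\emph{Trees.} Fix a cycle $C$ and build its tree from the root. At a given node, let $S$ be the set of labels above it, and let $\sigma_j\in\{1,-1\}$ be the sign chosen at $j\in S$. Call a profile \emph{matching} if it contains the candidates of $C$ and each $j\in S$ has a margin of sign $\sigma_j$.

If some $e\in C\setminus S$ is a defeat in no matching profile in which its margin is zero, label the node by $e$ and continue with its two children.

Otherwise, for each $e\in C\setminus S$ there is a matching profile $\bP^e$ with $e\in f(\bP^e)$ and $m_{\bP^e}(e)=0$. For $e\in S$, let $W_e$ be the set of vectors $(|m_\bP(j)|)_{j\in S}$ arising from matching profiles $\bP$ with $e\in f(\bP)$.

Suppose, toward a contradiction, that $S$ is empty or that alternative (i) of Lemma~\ref{Alternative} holds. For $e\in S$, let $\bP^e$ be a matching profile that gives rise to $w^e$ and has $e$ as a defeat. Multiply $\alpha$ by a positive integer so that every $t_e=\alpha_e/w^e_e$ is an even integer. Then each $\alpha_e$ is an even integer as well. By Theorem~\ref{McG}, there is a profile $\bQ$ on the candidates of $C$, with an even number of voters, in which each $j\in S$ has margin $\sigma_j\alpha_j$ and all other pairs are tied.
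\begin{itemize}
\item For $e\in S$, we have $\alpha_j\le t_ew^e_j$ for all $j\in S$, with equality at $j=e$. Thus $\bQ\sqsubseteq t_e\bP^e$, and $e$ has the same margin in these two profiles.
\item For $e\in C\setminus S$, we have $\bQ\sqsubseteq t\bP^e$ for all large even $t$, and $e$ has margin zero in both.
\end{itemize}
By Lemma~\ref{Transfer}, every edge of $C$ is a defeat in $\bQ$. This violates Availability.

So $S$ is nonempty and alternative (ii) holds. Make the node a leaf with the weighting from (ii). The construction terminates because labels are not repeated on a branch. By the choice of labels and weightings, the tree never discards a defeat of $f$.
\end{proof}

Majority Defeat removes the need for trees and leaves an exact list of maximal rules.

\begin{theorem}\label{Weighted}
Consider the VCCRs satisfying Availability, Majority Defeat, Homogeneity, Neutral Reversal, and Coherent IIA. Each is refined by a weighted Split Cycle rule, and the maximal ones are exactly the weighted Split Cycle rules.
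\end{theorem}

\begin{proof}
Weighted Split Cycle rules belong to the class by Proposition~\ref{Sound}. Let $f$ be any member, and take a tree rule refining it. In the tree for a cycle $C$, follow the positive children to a leaf. Extend the weighting at that leaf to $C$ by giving weight zero to the other edges and extending the order arbitrarily. Whenever $C$ is a majority cycle, this weighting selects the edge that the tree discards, and that edge is not a defeat of $f$. By Majority Defeat, the resulting weighted Split Cycle rule refines $f$.

It remains to show that if one weighted Split Cycle rule $g'$ refines another, $g$, then $g=g'$. Given $C$ and $w\in\N^C$, Theorem~\ref{McG} provides a profile on the candidates of $C$ with margins $2w$ on $C$ and all other pairs tied. In this profile, each of $g$ and $g'$ retains all but one edge of $C$. Since $g'$ refines $g$, they discard the same edge. Their weightings therefore select the same edge at every $w$, so $g=g'$.
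\end{proof}

The weights of different cycles are unrelated, even when the cycles share edges. By maximality, it is therefore not possible in general to use a single system of weights for all cycles.

\section{Odd electorates}\label{Odd}

With an odd number of voters no margin is zero. Hence if $\bQ\sqsubseteq\bP$ are profiles for an odd electorate, the majority relation of $\bQ$ is the restriction of that of $\bP$. This limits the force of Coherent IIA and shows that regularity is exactly the right hypothesis.

\begin{theorem}\label{Range}
Let $\mathsf C$ be the class of acyclic $(V,X)$-CCRs satisfying Anonymity, Majority Defeat, and Coherent IIA. The following are equivalent:
\begin{enumerate}
\item $(V,X)$ is regular;
\item every rule in $\mathsf C$ is refined by a splitting rule;
\item Split Cycle is the most resolute neutral rule in $\mathsf C$;
\item there is a most resolute neutral rule in $\mathsf C$.
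\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{Main} and~\ref{Neutral} show that 1 implies 2 and 3, and 3 implies 4. Now suppose that $|V|\ge3$ is odd and $|X|\ge4$. Take the three ballots $abcd$, $cdba$, and $dabc$, with the other candidates appended in a common order. Add reversal pairs to obtain a profile $\bP$ with voters $V$. Its majority relation $T$ contains the cycle
\[C=\{(a,b),(b,c),(c,d),(d,a)\}\]
and the edges $(a,c)$ and $(d,b)$. The only distinct candidates with equally many wins are $a,d$ and $b,c$. An automorphism of $T$ preserves the number of wins and cannot transpose two candidates, so it is the identity.

For $e\in C$, define $f_e$ as follows. If the majority relation of a profile is $\pi T$ for a permutation $\pi$ of $X$, which is then unique, the only defeat is $\pi e$. In all other profiles there are no defeats. This rule is acyclic, anonymous, and neutral, and it satisfies Majority Defeat. It satisfies Coherent IIA because $X$ is fixed, so that passing to $\bQ\sqsubseteq\bP'$ never changes the majority relation of a profile $\bP'$.

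We have $e\in f_e(\bP)$ for each $e\in C$. No acyclic rule refines all four of these rules, so 4 fails. Every splitting rule discards some $e\in C$ in $\bP$ and thus fails to refine $f_e$. So 2 fails too.
\end{proof}

Finally, we fix the voters but let the candidates vary. This amounts to deleting both variable-voter axioms from the theorem of Holliday and Pacuit. For an odd electorate, \emph{Covering} (see \citealt{Miller}) says that $x$ defeats $y$ if $x\to y$ and there is no $z$ with $y\to z\to x$.

\begin{theorem}\label{Trichotomy}
Among the $V$-CCRs satisfying Anonymity, Neutrality, Availability, Majority Defeat, and Coherent IIA:
\begin{enumerate}
\item if $|V|$ is even or $|V|=1$, Split Cycle is the most resolute;
\item if $|V|=3$, Covering is the most resolute;
\item if $|V|\ge5$ is odd, there is no most resolute rule.
\end{enumerate}
The same holds with Monotonicity for two-candidate profiles in place of Majority Defeat.
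\end{theorem}

\begin{proof}
Part 1 follows from Lemma~\ref{Acyclic} and Theorem~\ref{Neutral}, applied to each set of candidates.

Let $|V|$ be odd. Covering plainly satisfies Anonymity, Neutrality, and Majority Defeat. It satisfies Availability because a candidate who covers another has strictly more wins. It satisfies Coherent IIA by the observation that opens this section.

Let $|V|=3$, let $f$ satisfy the axioms, and let $x$ defeat $y$ in $\bP$ according to $f$. Then $x\to y$. Suppose that $y\to z\to x$. By Coherent IIA, $x$ defeats $y$ in $\bP_{\mid\{x,y,z\}}$. Each voter opposes an edge of this cycle, and each edge has at most one opponent, so all three margins equal 1. Split Cycle has no defeats in this profile, contradicting Theorem~\ref{Neutral} for three candidates. This proves part 2.

For part 3, take the following five ballots and add reversal pairs as needed:
\[xyabcd,\qquad abcdxy,\qquad bcydax,\qquad cdxyab,\qquad dyxabc.\]
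The edges of the path $y\to a\to b\to c\to d\to x$ have margin 3, and every other positive margin is 1. So all five edges of the path are Split Cycle defeats. Moreover, $y$ beats only $a$ and $b$, while $x$ beats $y$, $a$, and $b$. Thus $x$ covers $y$. A rule refining both Split Cycle and Covering would leave no candidate undefeated.

For the last assertion, recall that two-candidate Monotonicity implies Majority Defeat given the other axioms, and note that Split Cycle and Covering both satisfy it.
\end{proof}

\section{Conclusion}

The axiomatic case for Split Cycle has two separable parts. For anonymous rules that respect Majority Defeat, Coherent IIA and acyclicity already require that each majority cycle lose its weakest edge on some scale. Neutrality then requires that every edge of minimal margin be lost. When the electorate is even, neither step needs to look beyond the voters and candidates at hand. When the electorate varies and Homogeneity and Neutral Reversal hold, the scales can be taken to be linear.

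Several questions remain. For a fixed electorate, we have not classified the rules that violate Anonymity, such as that of Remark~\ref{Chair}, or those that violate Majority Defeat. Nor have we determined which splitting rules are maximal there, since a long cycle with large margins forces shorter cycles whose scales may interact with its own. Finally, all our results concern linear ballots, and we leave ballots with ties open.

\appendix
\section{Proof of Lemma~\ref{Circle}}\label{App}

Write $N=(p+1)k+b$ with $p\ge1$ and $0\le b<k$. Name the points of $\mathbb Z/N\mathbb Z$, in cyclic order,
\[u_0,\dots,u_{k+b},\ v_1,\dots,v_{pk-1}.\]
We define ballots $A_s$ and $B_s$ for $s=0,\dots,k-1$. Ballots are written from top to bottom. Blocks are listed in increasing order of index and may be empty.

\emph{The ballots $A_s$.} Cut the sequence of $v$'s after each index congruent to $s$ modulo $k$. This gives the blocks
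\[K_c=\bigl(v_j : (c-1)k+s<j\le ck+s,\ 1\le j\le pk-1\bigr),\qquad c=0,\dots,p.\]
Let
\[A_s=K_p,\ (u_0,\dots,u_s),\ K_{p-1},\dots,K_1,\ (u_{s+1},\dots,u_{k+b}),\ K_0,\]
where the list $K_{p-1},\dots,K_1$ is empty if $p=1$.

\emph{The ballots $B_s$.} For $s\ge b$, let
\[B_s=(u_{s+1},\dots,u_{k+b}),\ (v_1,\dots,v_{pk-1}),\ (u_0,\dots,u_s).\]
For $s<b$, let
\[B_s=(u_{s+k+1},\dots,u_{k+b}),\ M_s,\ (u_0,\dots,u_s).\]
Here $M_s$ merges $(u_{s+1},\dots,u_{s+k})$ with $(v_1,\dots,v_{pk-1})$, preserving the order of each and putting $u_i$ above $v_j$ exactly when $i\le j+s$.

Both sides of \eqref{circle} change sign when the pair is reversed, so it suffices to check each pair in one direction.

\emph{Case 1: $u_i$ and $u_j$, with $d=j-i>0$.} Every $A_s$ ranks $u_i$ above $u_j$. The ballot $B_s$ cuts the $u$'s after each index congruent to $s$ and lists the resulting blocks in reverse order. So it ranks $u_j$ above $u_i$ exactly when one of $i,\dots,j-1$ is congruent to $s$ modulo $k$. This happens for $\min(d,k)$ values of $s$. The margin is therefore $2k-2\min(d,k)=2(k-d)_+$. This agrees with \eqref{circle}, because $d\le k+b\le N-k$.

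\emph{Case 2: $v_i$ and $v_j$, with $d=j-i>0$.} The same argument applies with the roles of the $A_s$ and $B_s$ exchanged. Here $d<pk\le N-k$.

\emph{Case 3: $u_i$ and $v_j$.} Put $h=j-(p-1)k$ and $\mu=\min(i,j,k)$. The forward distance from $u_i$ to $v_j$ is $d=k+b-i+j$, and $N-d=k-h+i$. Thus \eqref{circle} requires that the number of ballots ranking $u_i$ above $v_j$ be
\begin{equation}\label{target}
k+(i-b-j)_+-(h-i)_+.
\end{equation}

The ballot $A_s$ ranks $v_j$ above $u_i$ exactly when $s<h$ or $s<\min(i,j)$. Since $h\le\min(j,k)$, this happens for $\max(h,\mu)=\mu+(h-i)_+$ values of $s$. So the number of ballots $A_s$ ranking $u_i$ above $v_j$ is
\begin{equation}\label{countA}
k-\mu-(h-i)_+.
\end{equation}

The ballot $B_s$ ranks $u_i$ above $v_j$ exactly when $s<i$, except when $s<b$ and $i-k\le s<i-j$. Put $J=\min(j,k)$. Since $i-k\le b$, the number of exceptions is $\min(b,(i-J)_+)-(i-k)_+$; in particular, there are none if $j\ge k$. So the number of ballots $B_s$ ranking $u_i$ above $v_j$ is
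\begin{align}
\min(i,k)+(i-k)_+-\min\bigl(b,(i-J)_+\bigr)&=i-(i-J)_++(i-J-b)_+\notag\\
&=\mu+(i-b-j)_+.\label{countB}
\end{align}
In the last step we used that, when $j\ge k$, both $(i-J-b)_+$ and $(i-b-j)_+$ vanish. Adding \eqref{countA} and \eqref{countB} gives \eqref{target}.\qed

\end{document}
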